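\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{subclaim}{Claim}
\newenvironment{claimproof}
{\par\noindent\emph{Proof of the claim.}\ }{\hfill$\triangleleft$\par\medskip}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\MP}{mp}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\title{Multipacking Has an Approximation Scheme on Minor-Free and Hyperbolic Graphs, and a $(3/2+\varepsilon)$-Approximation on All Graphs of Large Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set $M$ of vertices of a graph $G$ is a \emph{multipacking} if each ball of radius $r\geq1$ contains at most $r$ vertices of $M$. The largest size of a multipacking is $\MP(G)$, and the optimum of the natural linear relaxation is $\MP_f(G)$.

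In 2026, Islam proved that the broadcast domination number is at most $2\MP(G)$, derived a $2$-approximation for Maximum Multipacking, and asked whether a smaller factor is possible in polynomial time. Factors close to $3/2$ were known for chordal, cactus and hyperbolic graphs. We give a randomized polynomial-time approximation scheme for all these classes, for planar graphs, for every proper minor-closed class, and for graphs of bounded rank-width or subexponential growth. For arbitrary connected graphs on $n$ vertices with radius at least $C_\varepsilon\log n$, we find a multipacking of size at least $(2/3-\varepsilon)\MP_f(G)$ in expected polynomial time. Both results come from one rounding theorem. It shows that, in these settings, essentially all of the integrality gap arises in thin neighbourhoods of short isometric paths.
\end{abstract}

\section{Introduction}\label{sec:intro}

Broadcast domination and multipacking are a covering problem and a packing problem linked by linear programming duality. The first asks for the cheapest cover of a graph by balls, where a ball of radius $r$ costs $r$. The second asks for as many vertices as possible, with no ball containing more of them than it costs. The covering problem is solvable in polynomial time, but the packing problem is NP-hard. This paper studies how well the packing problem can be approximated.

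Let $G=(V,E)$ be a connected graph on $n\geq2$ vertices, with distance function $d$ and radius $\rad(G)$. For real $r\geq0$ and $X\subseteq V$, let $N_r[X]$ be the set of vertices at distance at most $r$ from $X$. The set $N_r[v]=N_r[\{v\}]$ is a \emph{ball}. The \emph{broadcast domination number} $\gamma_b(G)$ is the least sum of radii of a family of balls with positive integer radii that covers $V$. A \emph{multipacking} is a set $M\subseteq V$ with $|M\cap N_r[v]|\leq r$ for all vertices $v$ and all integers $r\geq1$. The \emph{Maximum Multipacking} problem asks for a multipacking of the largest size $\MP(G)$. For $X\subseteq V$, we write $\MP_G(X)$ for the largest size of a multipacking of $G$ contained in $X$.

For $\mu:V\to\mathbb R_{\geq0}$, put $\mu(X)=\sum_{x\in X}\mu(x)$. The linear relaxation of Maximum Multipacking is
\[
 \MP_f(G)=\max\{\mu(V):\ \mu\geq0,\ \ \mu(N_r[v])\leq r\text{ for all }v\in V\text{ and }r\geq1\}.
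\]
Its feasible solutions are the \emph{fractional multipackings}. We have $\MP(G)\leq\MP_f(G)\leq\gamma_b(G)\leq\rad(G)$.

\medskip
\noindent\textbf{Brief Survey:}
Broadcast domination goes back to Erwin~\cite{erwin}, and multipacking to Brewster, Mynhardt and Teshima~\cite{bmt}. Heggernes and Lokshtanov~\cite{hl} showed how to compute $\gamma_b(G)$ in polynomial time. Maximum Multipacking is polynomial on strongly chordal graphs~\cite{bmy}. Das, Islam and Lokshtanov~\cite{dil} proved it NP-hard, and W[2]-hard in the solution size, already on chordal graphs.

The known approximation algorithms choose every third vertex of one or two isometric paths and compare the result with $\gamma_b(G)$. This approach gave the factor $3$~\cite{hm}, then $2+o(1)$~\cite{bbf}, and then $2$, in Islam's proof~\cite{islam} that $\gamma_b(G)\leq2\MP(G)$. It gives $3/2+o(1)$ on chordal, cactus and hyperbolic graphs~\cite{dfim,di}. For planar graphs we know of no earlier factor below $2$. Comparison with $\gamma_b(G)$ cannot beat $2$ in general, because $\gamma_b/\MP$ tends to $2$ on hypercubes~\cite{rsss}. The paper~\cite{islam} closes by asking whether some polynomial-time algorithm has a factor below $2$.

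\medskip
\noindent\textbf{Our Contribution:}
We compare with a linear program instead of $\gamma_b(G)$. Our results use one condition, which says that balls cut a set of $r$ vertices in subexponentially many ways, up to a small error in the radius.

Let $\eta>0$ and let $r_0$ be a positive integer. Call $G$ \emph{$(\eta,r_0)$-tame} if, for every integer $r\geq r_0$ and every $Z\subseteq V$ with $|Z|\leq r$, there is a family $\cS$ of at most $e^{\eta r}$ subsets of $Z$ with the following property. For each $v\in V$ and $s\in[0,r]$, some $S\in\cS$ satisfies
\begin{equation}\label{eq:tame}
 N_s[v]\cap Z\ \subseteq\ S\ \subseteq\ N_{s+\eta r}[v].
\end{equation}
A class of graphs is \emph{tame} if for each $\eta>0$ there is an $r_0$ such that all its members are $(\eta,r_0)$-tame. Tame classes include the $K_t$-minor-free graphs, the $\delta$-hyperbolic graphs, the graphs of bounded rank-width, and every class of subexponential growth (Lemma~\ref{lem:classes}). In particular, planar, cactus, chordal and unit disk graphs form tame classes.

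Our first result says that, in a tame class, constraints of bounded diameter close the integrality gap.

\begin{theorem}\label{thm:local}
For every tame class and every $\varepsilon>0$ there is a constant $D$ such that the following holds for each graph $G$ in the class. If a fractional multipacking $\mu$ satisfies $\mu(X)\leq\MP_G(X)$ for all sets $X$ of diameter at most $D$ in $G$, then $\MP(G)\geq(1-\varepsilon)\mu(V)$.
\end{theorem}

For the proof, we split $\mu$ into two parts. The first part lies in thin, well-separated neighbourhoods of isometric paths. We cut these into short pieces and replace the weight in each piece by an actual multipacking. The second part has little weight near any of the paths we consider. We slide this weight along isometric paths, by distances drawn from many different scales. Afterwards small balls are almost empty, and large balls have gained almost nothing. Random sampling then rounds the second part with little loss.

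The proof is algorithmic, and it gives our main result.

\begin{theorem}\label{thm:scheme}
For every tame class and every $\varepsilon>0$, a multipacking of size at least $(1-\varepsilon)\MP(G)$ in a graph $G$ of the class can be found in expected polynomial time. On $K_t$-minor-free graphs, for fixed $t$, the degree of the polynomial does not depend on $\varepsilon$.
\end{theorem}

Every graph is $(\eta,r_0)$-tame with $r_0=O(\eta^{-1}\log n)$. So the same rounding applies to arbitrary graphs, provided the radius is large enough. The short pieces may then be too large for exhaustive search, but taking every third vertex in them loses only a factor $3/2$.

\begin{theorem}\label{thm:general}
For every $\varepsilon>0$ there is a constant $C$ such that every connected graph $G$ with $\rad(G)\geq C\log n$ has a multipacking of size at least $(2/3-\varepsilon)\MP_f(G)$. Such a multipacking can be found in expected polynomial time.
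\end{theorem}

This answers the question of~\cite{islam} affirmatively for graphs of radius at least $C\log n$. For those graphs, it also lowers the bound $2$ on the integrality gap, which follows from~\cite{islam}, to $3/2+\varepsilon$. We obtain no improvement for arbitrary graphs of smaller radius.

Several ideas are borrowed. The split of $\mu$ is modelled on Besicovitch's decomposition of a one-dimensional set into a regular and an irregular part~\cite{besicovitch}, although we use no theorem of geometric measure theory. Discarding a light layer is the shifting technique~\cite{shifting}. The sampling estimate uses the symmetrization argument of Vapnik and Chervonenkis~\cite{vc}.

\medskip
\noindent\textbf{Organisation:}
Section~\ref{sec:prelim} collects facts about isometric paths. Section~\ref{sec:tame} gives examples of tame classes and a sampling lemma. Section~\ref{sec:round} contains the rounding procedure and the proof of Theorem~\ref{thm:local}. Sections~\ref{sec:scheme} and~\ref{sec:general} prove Theorems~\ref{thm:scheme} and~\ref{thm:general}. Section~\ref{sec:conclusion} discusses the limits of the method.

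\section{Preliminaries}\label{sec:prelim}

We work with connected graphs on at least two vertices. Since $\MP$ is additive over components, this is no restriction in Theorem~\ref{thm:scheme}. Distances are always measured in $G$. A path $(x_0,\dots,x_k)$ is \emph{isometric} if $d(x_i,x_j)=|i-j|$ for all $i,j$, and $|Q|$ denotes the number of vertices of a path $Q$. Because distances are integers, a fractional multipacking satisfies $\mu(N_r[v])\leq r$ for every real $r\geq1$. Subsets of multipackings are multipackings.

\begin{lemma}\label{lem:path}
Let $Q$ be an isometric path, $h\geq1$ an integer, and $\mu$ a fractional multipacking.
\begin{enumerate}[label=(\alph*),nosep]
\item $\mu(N_h[Q])\leq|Q|/2+h$.
\item A ball of radius $r\geq1$ contains at most $2r+1\leq3r$ vertices of $Q$.
\item Taking every third vertex of $Q$ gives a multipacking of size at least $|Q|/3$.
\end{enumerate}
\end{lemma}

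\begin{proof}
The ball of radius $\lfloor|Q|/2\rfloor+h$ around a middle vertex of $Q$ contains $N_h[Q]$, which gives (a). Two vertices of a ball of radius $r$ are at distance at most $2r$. This gives (b). It also gives (c), which is known~\cite{hm}, because $\lfloor2r/3\rfloor+1\leq r$ for integers $r\geq1$.
\end{proof}

Multipackings that lie along one isometric path can be joined without loss.

\begin{lemma}\label{lem:glue}
Let $h\geq1$ be an integer. Let $Q_1,\dots,Q_k$ be subpaths of an isometric path $P$, any two of them at distance at least $8h$. If $M_j\subseteq N_h[Q_j]$ is a multipacking for each $j$, then $M_1\cup\dots\cup M_k$ is a multipacking.
\end{lemma}

\begin{proof}
Give each $y\in M_j$ a \emph{position}, namely the index on $P$ of some vertex of $Q_j$ within distance $h$ of $y$. Suppose that a ball $N_r[v]$ meets exactly $c$ of the sets $M_j$. We may assume $c\geq2$. For each of these sets, let $a_j$ and $b_j$ be the smallest and largest positions in $M_j\cap N_r[v]$.

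Positions of vertices in the ball differ by at most $2r+2h$. Hence $\sum_j(b_j-a_j)\leq2r+2h-8h(c-1)$. Lemma~\ref{lem:path}(a), applied to the indicator function of $M_j$, gives $|M_j\cap N_r[v]|\leq(b_j-a_j+1)/2+h$. So the number of vertices of the union in the ball is at most
\[
 r+h-4h(c-1)+c\left(h+\tfrac12\right)\leq r+5h-\tfrac52ch\leq r.\qedhere
\]
\end{proof}

\section{Tame Graphs and Random Sampling}\label{sec:tame}

The \emph{Gromov product} with base vertex $z_0$ is $(x|y)=\frac12(d(x,z_0)+d(y,z_0)-d(x,y))$. A graph is \emph{$\delta$-hyperbolic} if
\begin{equation}\label{eq:hyp}
 (x|y)\geq\min\{(x|w),(w|y)\}-\delta
\end{equation}
for all vertices $x,y,w,z_0$. Chordal graphs are $1$-hyperbolic~\cite{bkm}.

A class has \emph{subexponential growth} if there is a function $g(r)=e^{o(r)}$ such that, in every graph of the class, each ball of radius $r$ is covered by $g(r)$ balls of radius $1$. For example, in a unit disk graph each ball of radius $r$ is covered by $O(r^2)$ cliques.

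\begin{lemma}\label{lem:classes}
Every graph on $n$ vertices is $(\eta,\lceil2\eta^{-1}\ln n\rceil)$-tame. For fixed $t$, $k$ and $\delta$, the following classes are tame:
\begin{enumerate}[label=(\alph*),nosep]
\item the $K_t$-minor-free graphs, and the graphs of rank-width at most $k$;
\item the $\delta$-hyperbolic graphs;
\item every class of subexponential growth.
\end{enumerate}
\end{lemma}

\begin{proof}
A graph has at most $n^2$ distinct balls. Taking their intersections with $Z$ proves the first statement. For the rest, let $|Z|\leq r$. We put the empty set into $\cS$, so only balls $N_s[v]$ that meet $Z$ need attention.

(a) The family of all balls of a $K_t$-minor-free graph has VC-dimension at most $t-1$. For graphs of rank-width at most $k$, its VC-dimension is bounded by a function of $k$~\cite{cev,bt}. By the Sauer--Shelah lemma~\cite{sauer}, a family of VC-dimension $c$ has at most $(r+1)^c$ distinct intersections with $Z$. These intersections form $\cS$.

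(b) Take a base vertex $z_0\in Z\cap N_s[v]$. Choose $z_1\in Z$ maximizing $(v|z_1)$, and call this maximum $u$. For $z\in Z$, two applications of \eqref{eq:hyp} give
\[
 (v|z)\geq\min\{u,(z_1|z)\}-\delta\qquad\text{and}\qquad(z_1|z)\geq(v|z)-\delta.
\]
Also $(v|z)\leq u$. So $(v|z)$ is within $\delta$ of $\min\{u,(z_1|z)\}$, and $d(v,z)$ is within $2\delta$ of
\[
 \varphi(z)=d(v,z_0)+d(z,z_0)-2\min\{u,(z_1|z)\}.
\]
The set $S=\{z\in Z:\varphi(z)\leq\lfloor s\rfloor+2\delta\}$ therefore satisfies $N_s[v]\cap Z\subseteq S\subseteq N_{s+4\delta}[v]$. It is determined by $z_0$, $z_1$ and the numbers $d(v,z_0)$, $u$, $\lfloor s\rfloor$, which are multiples of $1/2$ in $[0,r]$. Thus $O(r^5)$ sets suffice.

(c) The vertex $v$ lies in $N_r[Z]$, which is covered by $rg(r)$ balls of radius $1$. If $w$ is the centre of one that contains $v$, then $S=N_{\lfloor s\rfloor+1}[w]\cap Z$ satisfies $N_s[v]\cap Z\subseteq S\subseteq N_{s+2}[v]$. At most $r(r+1)g(r)$ sets arise.

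In each case the number of sets is $e^{o(r)}$ and the error in the radius is bounded. So the class is tame.
\end{proof}

From now on, $q\geq100$ is an integer, and
\[
 \tau=1/q,\qquad\eta=\tau^2/1600.
\]
Tameness enters the rounding procedure only through the next lemma.

\begin{lemma}\label{lem:sample}
Let $G$ be $(\eta,r_0)$-tame, and let $R\geq\max\{r_0,16q^2\}$ be an integer. Let $p:V\to[0,1]$ and $U\subseteq V$ satisfy $p(U)\leq2R$. Form $Y\subseteq U$ by including each $u\in U$ independently with probability $p(u)$. Then, with probability at least $1-640q^2/R$,
\begin{equation}\label{eq:sample}
 |Y\cap N_s[v]|\leq p(N_{s+\tau R}[v])+\tau R\qquad\text{for all }v\in V\text{ and }s\in[0,R].
\end{equation}
\end{lemma}

\begin{proof}
Let $Y'$ be an independent copy of $Y$. Let $\mathcal E$ be the event that, for some $v\in V$ and $s\in[0,R]$,
\[
 |Y\cap N_s[v]|-|Y'\cap N_{s+\tau R}[v]|>\tau R/2.
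\]
Fix an outcome $Y$ that violates \eqref{eq:sample} at a pair $(v,s)$. The variable $|Y'\cap N_{s+\tau R}[v]|$ has mean at most $p(N_{s+\tau R}[v])$ and variance at most $2R$. By Chebyshev's inequality, it exceeds its mean by more than $\tau R/2$ with probability at most $8q^2/R\leq1/2$. Hence \eqref{eq:sample} fails with probability at most $2\Pr[\mathcal E]$.

Let $Z=Y\cup Y'$. We have $\EE\,2^{|Z|}\leq e^{\EE|Z|}\leq e^{4R}$, so $\Pr[|Z|>10R]\leq e^{-R}$. Now condition on $Z$ and on $Y\cap Y'$, and assume $|Z|\leq10R$. Each vertex of $Z\setminus(Y\cap Y')$ belongs to $Y$ or to $Y'$ with equal probability, independently of the others.

Take the family $\cS$ given by tameness for $Z$ and $r=10R$. Since $10\eta R\leq\tau R$, the event $\mathcal E$ and \eqref{eq:tame} imply $|Y\cap S|-|Y'\cap S|>\tau R/2$ for some $S\in\cS$. For fixed $S$, the left side is a sum of at most $10R$ independent uniform signs. Hoeffding's inequality and the union bound show that the conditional probability of $\mathcal E$ is at most $e^{10\eta R}e^{-\tau^2R/80}=e^{-\tau^2R/160}$.

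Thus \eqref{eq:sample} fails with probability at most $4e^{-\tau^2R/160}\leq640q^2/R$.
\end{proof}

\section{Rounding a Fractional Multipacking (Proof of Theorem~\ref{thm:local})}\label{sec:round}

Given $q$ and $r_0$, put
\[
 K=q^6,\qquad J=2q^3,\qquad R_0=1280q^3r_0,\qquad\gamma=1-20\tau.
\]
We use \emph{levels} $i=1,\dots,q^2$, whose scales decrease with $i$. They are defined by
\[
 t_{q^2+1}=R_0,\qquad b_i=Kt_{i+1},\qquad t_i=K^Jb_i.
\]
Let $L=t_1$. Note that $L=Ar_0$, where $A$ depends only on $q$.

Throughout this section, $G$ is $(\eta,r_0)$-tame and $\rad(G)\geq L$, unless stated otherwise. For each vertex $x$ we can then fix an isometric path $\Gamma_x$ that starts at $x$ and has $L$ vertices. Let $\Gamma_x^i$ consist of its first $t_i$ vertices. A \emph{tube} is a set $T=N_h[Q]$, given together with a subpath $Q$ of some $\Gamma_x$ and an integer $h$ with $1\leq h\leq L$. There are at most $nL^3$ tubes.

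We are given a fractional multipacking $\mu$ and a number $\beta\in(0,1]$. For each tube $T=N_h[Q]$, we are also given a multipacking $M_T\subseteq T$ with
\begin{equation}\label{eq:oracle}
 |M_T|\geq\beta\mu(T)-h.
\end{equation}
Our aim is a multipacking of size close to $\beta\mu(V)$. We first remove, level by level, the weight that is concentrated near paths.

\begin{lemma}\label{lem:decompose}
In polynomial time we can compute sets $V=U_1\supseteq U_2\supseteq\dots\supseteq U_{q^2+1}$ and, for each level $i$,
\begin{itemize}[nosep]
\item an integer $h_i\in\{b_i,Kb_i,\dots,K^{J-1}b_i\}$,
\item an ordered list $\cP_i$ of paths of the form $\Gamma_x^i$, and
\item pairwise disjoint sets $C_P\subseteq N_{h_i}[P]\cap(U_i\setminus U_{i+1})$ for $P\in\cP_i$.
\end{itemize}
With $m_i=\mu(U_i\setminus U_{i+1})$, they satisfy the following.
\begin{enumerate}[label=(\alph*),nosep]
\item $t_i|\cP_i|\leq q^2m_i$ and $\sum_{P\in\cP_i}\mu(C_P)\geq(1-\tau)m_i$.
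\item For $P\in\cP_i$, the set $N_{Kh_i}[P]$ is disjoint from $U_{i+1}$, and from $C_{P'}$ for each $P'$ after $P$ in $\cP_i$.
\item $\mu(U_{i+1}\cap N_{b_i}[\Gamma_x^i])<\tau^2t_i$ for every vertex $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $U_i$ is known. Start with $U'=U_i$. As long as some $x$ satisfies $\mu(U'\cap N_{b_i}[\Gamma_x^i])\geq\tau^2t_i$, append $\Gamma_x^i$ to $\cP_i$ and delete $N_{b_i}[\Gamma_x^i]$ from $U'$. No vertex $x$ is chosen twice.

For a path $P$, the $J$ layers $N_{Kh}[P]\setminus N_h[P]$ with $h\in\{b_i,\dots,K^{J-1}b_i\}$ are disjoint subsets of $N_{t_i}[P]$. By Lemma~\ref{lem:path}(a), their total weight is at most $2t_i$. So we can choose one value $h_i$ with
\begin{equation}\label{eq:layer}
 \sum_{P\in\cP_i}\mu(N_{Kh_i}[P]\setminus N_{h_i}[P])\leq2t_i|\cP_i|/J=t_i|\cP_i|/q^3.
\end{equation}
Define
\[
 U_{i+1}=U_i\setminus\bigcup_{P\in\cP_i}N_{Kh_i}[P],\qquad
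 C_P=(U_i\cap N_{h_i}[P])\setminus\bigcup_{P'\text{ before }P}N_{Kh_i}[P'].
\]
Then (b) holds, and the sets $C_P$ are disjoint. The set $U_{i+1}$ is contained in the final $U'$. This gives (c), and also $\tau^2t_i|\cP_i|\leq m_i$.

Finally, take a vertex of $U_i\setminus U_{i+1}$, and let $P$ be the first path for which it lies in $N_{Kh_i}[P]$. The vertex belongs to $C_P$ or to the layer of $P$ in \eqref{eq:layer}. These layers have total weight at most $\tau m_i$, which completes (a).
\end{proof}

Since $\sum_im_i\leq\mu(V)$, there is an $a\in\{0,q,\dots,q^2-q\}$ with $m_{a+1}+\dots+m_{a+q}\leq\tau\mu(V)$. Let $I=\{a+1,\dots,a+q\}$. We discard the weight removed at the levels in $I$, and we ignore the later levels. Let $\nu$ agree with $\mu$ on $U_{a+q+1}$ and be zero elsewhere. Then
\begin{equation}\label{eq:kept}
 (1-\tau)\mu(V)\leq\sum_{i\leq a}m_i+\nu(V)\leq\mu(V).
\end{equation}

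We now round the weight removed at the levels $i\leq a$. Put $\ell_i=q^4h_i$. This number divides $t_i$, it is nonincreasing in $i$, and $\ell_i\geq t_{i+1}$. Cut each $P\in\cP_i$ into blocks of $\ell_i$ consecutive vertices. The first $\ell_i-8h_i$ vertices of a block form its \emph{core}, and the other $8h_i$ vertices form its \emph{gap}.

For each core $Q$ of $P$, the tube $T=N_{h_i}[Q]$ has diameter at most $\ell_i$. The tubes of different cores of $P$ are disjoint. Choose $X_{P,Q}\subseteq M_T$ with
\begin{equation}\label{eq:choice}
 |X_{P,Q}|=\min\{|M_T|,\ \lfloor\gamma\mu(C_P\cap T)\rfloor\},
\end{equation}
and let $X_P$ be the union of these sets over the cores of $P$.

\begin{lemma}\label{lem:tubes}
Let $i\leq a$. Each $X_P$ with $P\in\cP_i$ is a multipacking, and $\sum_{P\in\cP_i}|X_P|\geq(\beta-22\tau)m_i$.
\end{lemma}

\begin{proof}
The first statement is Lemma~\ref{lem:glue}. By \eqref{eq:oracle} and \eqref{eq:choice}, we have $|X_{P,Q}|\geq\beta\gamma\mu(C_P\cap T)-h_i$. A vertex of $C_P$ in none of these tubes is within distance $h_i$ of a gap. By Lemma~\ref{lem:path}(a), such vertices carry weight at most $5h_i$ per gap. As $P$ has $t_i/\ell_i$ blocks,
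\[
 |X_P|\geq\beta\gamma\mu(C_P)-6h_it_i/\ell_i=\beta\gamma\mu(C_P)-6t_i/q^4.
\]
By Lemma~\ref{lem:decompose}(a), the sum over $\cP_i$ is at least $\beta\gamma(1-\tau)m_i-6\tau^2m_i\geq(\beta-22\tau)m_i$.
\end{proof}

The remaining weight $\nu$ may still fill small balls to capacity, so we spread it out before sampling. For $i\in I$ and $y\in V$, let
\[
 D_i(y)=\tau\sum_{j\in I,\ j>i}\frac{\nu(N_{3t_j}[y])}{t_j}.
\]
For each vertex $x$ and each $i\in I$, distribute the weight $\tau\nu(x)$ evenly over $\Gamma_x^i$. Keep only the weight that lands on vertices $y$ with $D_i(y)\leq\tau$. That is, define
\[
 \omega_i(y)=
 \begin{cases}
 \dfrac{\tau}{t_i}\displaystyle\sum_{x:\,y\in\Gamma_x^i}\nu(x),&D_i(y)\leq\tau,\\[1ex]
 0,&\text{otherwise},
 \end{cases}
 \qquad\text{and}\qquad\omega=\sum_{i\in I}\omega_i.
\]

\begin{lemma}\label{lem:spread}
We have $\omega(V)\geq(1-7\tau)\nu(V)$. For every vertex $v$ and every real $r\geq1$,
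\[
 \omega(N_r[v])\leq
 \begin{cases}
 9\tau r,&r\leq2R_0,\\
 (1+12\tau)r,&r>2R_0.
 \end{cases}
\]
\end{lemma}

\begin{proof}
Fix $x\in V$ and levels $i<j$ in $I$. Any vertex is within distance $3t_j$ of at most $7t_j$ vertices of $\Gamma_x^i$, by Lemma~\ref{lem:path}(b). Since $3t_j\leq b_i$, Lemma~\ref{lem:decompose}(c) gives
\[
 \sum_{y\in\Gamma_x^i}\nu(N_{3t_j}[y])\leq7t_j\,\nu(N_{b_i}[\Gamma_x^i])\leq7\tau^2t_it_j.
\]
So the average of $D_i$ over $\Gamma_x^i$ is at most $7\tau^2$. Hence at most a fraction $7\tau$ of its vertices have $D_i(y)>\tau$. This proves the first statement.

Now fix a ball $N_r[v]$. The weight of $\omega_j$ in this ball comes from vertices of $N_{r+t_j}[v]$. Lemma~\ref{lem:path}(b) therefore gives
\begin{equation}\label{eq:omega}
 \omega_j(N_r[v])\leq\tau\,\nu(N_{r+t_j}[v])\min\{1,3r/t_j\}.
\end{equation}
Call a level $j\in I$ \emph{long} if $t_j\geq r$.

\begin{subclaim}\label{clm:long}
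The long levels together put weight at most $9\tau r$ in $N_r[v]$.
\end{subclaim}

\begin{claimproof}
We may assume that this weight is positive. Let $i$ be the first long level with $\omega_i(y)>0$ for some $y\in N_r[v]$. By \eqref{eq:omega}, level $i$ contributes at most $\tau\cdot2t_i\cdot3r/t_i=6\tau r$. For each long level $j>i$, we have $N_{r+t_j}[v]\subseteq N_{3t_j}[y]$. By \eqref{eq:omega}, these levels contribute at most $3rD_i(y)\leq3\tau r$ in total.
\end{claimproof}

If $r\leq2R_0$, then every level is long, and we are done. In general, at most one level satisfies $\tau r<t_j<r$, and it contributes at most $2\tau r$. Each of the at most $q$ levels with $t_j\leq\tau r$ contributes at most $\tau(1+\tau)r$. Together with Claim~\ref{clm:long}, this gives the bound $(1+12\tau)r$.
\end{proof}

Let $p=\gamma\omega$, and let $W$ be the support of $p$. Lemma~\ref{lem:spread} with $r=1$ shows that $p\leq1$. Let $X$ be the union of the sets $X_P$ over all levels $i\leq a$. We call the sets $X_P$ and the set $W$ the \emph{parts}. We order the sets $X_P$ by level and then by the order of $\cP_i$, and we put $W$ last.

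\begin{lemma}\label{lem:combine}
The parts are pairwise disjoint, and $X$ is a multipacking. If a ball $N_r[v]$ with $r\geq1$ meets $W$, then
\begin{equation}\label{eq:combine}
 |X\cap N_r[v]|+p(N_r[v])\leq\gamma(1+12\tau)r.
\end{equation}
If moreover $r\leq R_0$, then this ball is disjoint from $X$.
\end{lemma}

\begin{proof}
We first show that the parts are far apart.

\begin{subclaim}\label{clm:far}
If $P\in\cP_i$ with $i\leq a$, then every vertex $y$ of a part after $X_P$ has distance more than $2q\ell_i$ from $X_P$.
\end{subclaim}

\begin{claimproof}
Suppose that $y\in X_{P',Q}$. By \eqref{eq:choice}, the corresponding tube contains a vertex of $C_{P'}$, and its diameter is at most $\ell_i$. Suppose instead that $y\in W$. Then $y$ is within distance $t_{a+1}\leq\ell_i$ of $U_{a+q+1}$.

In both cases, Lemma~\ref{lem:decompose}(b) shows that $y$ is within distance $\ell_i$ of a vertex outside $N_{Kh_i}[P]$. Since $X_P\subseteq N_{h_i}[P]$, the distance from $y$ to $X_P$ exceeds $(q^6-1-q^4)h_i\geq2q\ell_i$.
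\end{claimproof}

In particular, the parts are disjoint. Suppose that $N_r[v]$ meets at least two parts, and let the first of them be $X_P$ with $P\in\cP_i$. By Claim~\ref{clm:far}, we have $r>q\ell_i>R_0$.

If $X_{P',Q}$ meets the ball, then its tube has diameter at most $\ell_i<\tau r$, and so lies in $N_{(1+\tau)r}[v]$. Also $\omega(N_r[v])\leq\nu(N_{(1+\tau)r}[v])$, because $t_{a+1}\leq\ell_i$. The sets $C_{P'}\cap T$ in \eqref{eq:choice} are disjoint from each other and from $U_{a+q+1}$. Hence
\[
 |X\cap N_r[v]|+p(N_r[v])\leq\gamma\mu(N_{(1+\tau)r}[v])\leq\gamma(1+\tau)r\leq r.
\]
A ball that meets only one part is covered by Lemma~\ref{lem:tubes} or Lemma~\ref{lem:spread}. All the statements follow.
\end{proof}

It remains to round $p$.

\begin{lemma}\label{lem:round}
Given $\mu$ and multipackings $M_T$ satisfying \eqref{eq:oracle}, a randomized polynomial-time algorithm returns a multipacking $M$ with $\EE|M|\geq(\beta-127\tau)\mu(V)$. The degree of the polynomial is an absolute constant.
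\end{lemma}

\begin{proof}
Compute $X$ and $p$ as above. Form $Y$ by including each vertex $y$ independently with probability $p(y)$. A ball of integer radius $r\geq1$ is \emph{overfull} if it contains more than $r$ vertices of $X\cup Y$. Delete from $Y$ every vertex that lies in an overfull ball. Return the union $M$ of $X$ and the remaining vertices of $Y$. An overfull ball contains no vertex of $M\setminus X$, and $X$ is a multipacking. So $M$ is a multipacking.

Fix $y\in W$ and condition on $y\in Y$. We bound the probability that $y$ is deleted.

\medskip
\noindent\textbf{Case 1: balls of radius $r\leq R_0$.}
A ball of this radius that contains $y$ is disjoint from $X$, by Lemma~\ref{lem:combine}. If it is overfull, then $N_{2r}[y]$ contains at least $r$ vertices of $Y\setminus\{y\}$. Lemma~\ref{lem:spread} gives $p(N_{2r}[y])\leq18\tau r$. So this event has probability at most $(18\tau r)^r/r!\leq(49\tau)^r$. The sum over all $r\geq1$ is at most $98\tau$.

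\medskip
\noindent\textbf{Case 2: balls of radius $r>R_0$.}
For each power of two $R>R_0$, apply Lemma~\ref{lem:sample} with $U=N_{2R}[y]\setminus\{y\}$. This is allowed because $p(U)\leq\gamma(1+12\tau)2R\leq2R$. Except with probability $1280q^2/R_0\leq\tau$, inequality \eqref{eq:sample} holds for $Y\cap U$ for all these $R$. Assume that it does.

Let $y\in N_r[v]$, and let $R$ be the power of two with $r\leq R<2r$. Then $N_r[v]\subseteq N_{2R}[y]$. Put $r'=r+\tau R\leq(1+2\tau)r$. By \eqref{eq:sample} and \eqref{eq:combine},
\begin{align*}
 |(X\cup Y)\cap N_r[v]|
 &\leq1+\tau R+|X\cap N_{r'}[v]|+p(N_{r'}[v])\\
 &\leq3\tau r+(1-20\tau)(1+12\tau)(1+2\tau)r\ \leq\ (1-2\tau)r.
\end{align*}
So this ball is not overfull.

\medskip
Thus $y$ is deleted with conditional probability at most $99\tau$. Lemmas~\ref{lem:tubes}, \ref{lem:spread} and~\ref{lem:combine}, together with \eqref{eq:kept}, give
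\[
 \EE|M|\geq(\beta-22\tau)\sum_{i\leq a}m_i+(1-99\tau)(1-20\tau)(1-7\tau)\nu(V)\geq(\beta-127\tau)\mu(V).
\]
All steps consist of breadth-first searches, arithmetic on the weights, and independent sampling. Their number is bounded by a fixed polynomial in $n$ and $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Choose $q\geq\max\{100,127/\varepsilon\}$, and choose $r_0$ so that every graph in the class is $(\eta,r_0)$-tame. Let $D=3L$. If $\rad(G)<L$, then $V$ has diameter at most $D$, and the hypothesis gives $\mu(V)\leq\MP(G)$.

Otherwise, every tube has diameter at most $D$. So a largest multipacking $M_T$ inside each tube $T$ satisfies \eqref{eq:oracle} with $\beta=1$. By Lemma~\ref{lem:round}, $\MP(G)\geq(1-\varepsilon)\mu(V)$.
\end{proof}

\section{Approximation Scheme (Proof of Theorem~\ref{thm:scheme})}\label{sec:scheme}

We first turn the expectation in Lemma~\ref{lem:round} into a guarantee.

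\begin{lemma}\label{lem:repeat}
In the setting of Lemma~\ref{lem:round}, suppose that $\mu(V)\geq\MP(G)$. Then a multipacking of size at least $(\beta-128\tau)\mu(V)$ is found after at most $q$ runs of the algorithm in expectation.
\end{lemma}

\begin{proof}
We may assume that the target size is positive. Every output has size at most $\mu(V)$. If a run reached the target with probability below $\tau$, the expected size would be below $(\beta-127\tau)\mu(V)$. This contradicts Lemma~\ref{lem:round}. So we repeat until the target is reached.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scheme}]
Choose $q\geq\max\{100,128/\varepsilon\}$ and a value $r_0$ that is valid for the class. Then $L$ is a constant. If $\rad(G)<L$, then $\MP(G)<L$, and we find a maximum multipacking by exhaustive search.

Otherwise, compute a largest multipacking $M_T$ inside each tube $T$. By Lemma~\ref{lem:path}(a), it has at most $2L$ vertices, so exhaustive search takes time $n^{O(L)}$. Let $\mu$ be an optimal solution of the linear program
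\begin{equation}\label{eq:lp}
 \max\{\mu(V):\ \mu\text{ is a fractional multipacking},\ \ \mu(T)\leq|M_T|\text{ for every tube }T\}.
\end{equation}
This program has $O(n^2+nL^3)$ constraints. The indicator function of any multipacking is feasible, so $\mu(V)\geq\MP(G)$. Also, \eqref{eq:oracle} holds with $\beta=1$. Lemma~\ref{lem:repeat} yields a multipacking of size at least $(1-\varepsilon)\MP(G)$.

\medskip
\noindent\textbf{Running time on minor-free graphs.}
Only the exhaustive searches have an exponent that depends on $\varepsilon$. Each of them asks, for a set $T$ and an integer $k\leq2L$, whether $T$ contains a multipacking of size $k$. Only balls of radius less than $k$ can violate the definition. So this question is a first-order sentence about $G$ with a unary predicate for $T$, and the sentence depends only on $k$.

For fixed $t$, a first-order sentence $\psi$ can be decided on $K_t$-minor-free graphs with unary predicates in time $f(\psi)n^c$, where $c$ does not depend on $\psi$~\cite{fg}. The multipacking itself is found with at most $kn$ further calls, by marking its vertices one at a time with additional predicates. Hence the degree of the running time is independent of $\varepsilon$.
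\end{proof}

The value of \eqref{eq:lp} is computed deterministically and certifies the quality of the output. On chordal graphs, the degree of the polynomial must depend on $\varepsilon$ unless W[2] has randomized fixed-parameter algorithms. Indeed, a run with $\varepsilon<1/k$ decides whether $\MP(G)\geq k$, and this problem is W[2]-hard on chordal graphs~\cite{dil}.

\section{Graphs of Large Radius (Proof of Theorem~\ref{thm:general})}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Choose $q\geq\max\{100,128/\varepsilon\}$ and let $r_0=\lceil2\eta^{-1}\ln n\rceil$. By Lemma~\ref{lem:classes}, $G$ is $(\eta,r_0)$-tame. We have $L=Ar_0\leq C\log n$ for a constant $C$ that depends only on $\varepsilon$. So the hypothesis gives $\rad(G)\geq L$.

Compute a fractional multipacking $\mu$ with $\mu(V)=\MP_f(G)\geq\MP(G)$. For each tube $T=N_h[Q]$, let $M_T$ consist of every third vertex of $Q$. By Lemma~\ref{lem:path}(a) and (c), $M_T$ is a multipacking and
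\[
 |M_T|\geq|Q|/3\geq\tfrac23(\mu(T)-h)\geq\tfrac23\mu(T)-h.
\]
Thus \eqref{eq:oracle} holds with $\beta=2/3$, and no exhaustive search is needed. By Lemma~\ref{lem:repeat}, we find a multipacking of size at least $(2/3-\varepsilon)\MP_f(G)$ in expected polynomial time.
\end{proof}

If $\rad(G)<C\log n$, then $\MP_f(G)<C\log n$. So every connected graph satisfies
\[
 \MP(G)\geq(2/3-\varepsilon)\MP_f(G)-C\log n.
\]
On a tame class, the same proof replaces $C\log n$ by a constant.

\section{Conclusion}\label{sec:conclusion}

Theorem~\ref{thm:local} is false without a hypothesis such as tameness. Given $D$, take an even integer $\ell>D$. Let $H$ be a graph in which any $2\ell$ vertices have a common neighbour, and every closed neighbourhood contains at most a fraction $1/(4\ell)$ of the vertices. A sufficiently large random graph with edge probability $1/(8\ell)$ has both properties. Form $G$ by replacing each edge of $H$ with a path of length $\ell$.

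Any $2\ell$ vertices of $G$ lie in one ball of radius $3\ell/2$, so $\MP(G)\leq3\ell/2$. Now spread weight $2\ell$ evenly over $V(H)$. A ball of radius below $2\ell$ meets $V(H)$ only within two closed neighbourhoods of $H$, so it has weight at most $1$. Hence this weighting is a fractional multipacking. A set of diameter at most $D$ contains at most one vertex of $H$, so all the local constraints hold. The gap is therefore at least $4/3$.

Our results leave several questions. They do not improve the factor $2$ for arbitrary graphs of radius $O(\log n)$, and we do not claim that the constant $2/3$ in Theorem~\ref{thm:general} is optimal. By Lemma~\ref{lem:round}, a better constant follows from any better rounding inside a single tube. Our constants are exponential in a polynomial of $1/\varepsilon$, and the final sampling step is randomized. It would be useful to have a deterministic scheme with a milder dependence on $\varepsilon$.

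\end{document}
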